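\documentclass{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newdefinition{definition}{Definition}[section]
\newproof{proof}{Proof}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\bel}{\mathit{below}}
\newcommand{\by}[1]{\xrightarrow{\;#1\;}}

\begin{document}

\title{Parikh's Theorem: An exchange argument for the Parikh automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esparza, Ganty, Kiefer and Luttenberger showed that a context-free grammar with $n$ variables and degree $m$ has the same Parikh image as a finite automaton that counts up to $nm+1$ variables. We give a short proof of this theorem, based on a single exchange of two subtrees of a parse tree. For grammars in Chomsky normal form, the same exchange lowers the number of states from $\mathcal{O}(4^n)$ to $2^n$.
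\end{abstract}

\maketitle

The {\em Parikh image} of a word records how often each letter occurs in it and forgets the order of the letters. Two languages are {\em Parikh-equivalent} if their words have the same set of Parikh images. By Parikh's theorem~\cite{Parikh66}, every context-free language is Parikh-equivalent to a regular one. Esparza, Ganty, Kiefer and Luttenberger~\cite{EGKL11} found a particularly transparent automaton for this purpose: it simulates the grammar and remembers only how many copies of each variable remain to be rewritten. Their main theorem says that the total number of copies can be capped at $nm+1$, where $n$ is the number of variables and $m+1$ is the largest number of variables in a right-hand side.

The proof in~\cite{EGKL11} is much longer than the construction. It assigns a dimension to each parse tree, lowers the dimension by a recursive procedure that moves pumps between subtrees, shows that the procedure is well-defined and terminates, and then passes from dimension to derivations of bounded index, and from these to runs. There are short proofs of Parikh's theorem itself, but they do not give this bound (see Section~\ref{sec:related}).

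This note proves the theorem without dimension, pumps, or a rewriting procedure. We rearrange a parse tree so that one child of the root is as large as possible. The variable at the top of this child then cannot occur strictly inside any of its siblings, and the bound $nm+1$ follows by a direct induction. Section~\ref{sec:appl}, which is not needed for the main proof, uses the same observation to obtain smaller automata for grammars in Chomsky normal form.

\section{The Construction}

Let $G=(V,T,P,S)$ be a context-free grammar with variables $V$, terminals $T$, productions $P$ and axiom $S$, and let $n=|V|$. For $\alpha\in(V\cup T)^*$, the vector $\Pi_V(\alpha)\in\nats^V$ counts the occurrences of each variable in $\alpha$, and $\alpha_{/T}$ is the word left when the variables are erased. We identify a variable $A$ with the unit vector $\Pi_V(A)$, and write $|x|$ for the sum of the entries of $x\in\nats^V$. Transitions of automata are labelled by words.

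\begin{definition}[\cite{EGKL11}]
For $k\geq 1$, the {\em $k$-Parikh automaton} $M_G^k$ has as states the vectors $x\in\nats^V$ with $|x|\leq k$. Its initial state is $S$ and its only final state is $0$. For every production $A\to\gamma$ and every $z\in\nats^V$ it has the transition
\[
 z+A \by{\gamma_{/T}} z+\Pi_V(\gamma),
\]
provided that both ends are states.
\end{definition}

In~\cite{EGKL11} this transition is described as the one associated with a step $\alpha_1A\alpha_2\Rightarrow\alpha_1\gamma\alpha_2$; our $z$ is $\Pi_V(\alpha_1\alpha_2)$. It is immediate from the definition that runs can be {\em shifted}: adding a fixed vector $z$ to all states of a run of $M_G^k$ gives a run of $M_G^{k'}$ on the same word, for every $k'\geq k+|z|$.

The {\em degree} of $G$ is the least $m\geq 0$ such that every right-hand side contains at most $m+1$ occurrences of variables.\footnote{If no right-hand side contains a variable, the formula in~\cite{EGKL11} gives $m=-1$, and then $S$ is not a state of $M_G^{nm+1}$. We read $m=0$ in this trivial case. In all other cases the definitions agree.}

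\begin{theorem}[\cite{EGKL11}]
\label{thm:main}
For every context-free grammar $G$ with $n$ variables and degree $m$, the languages $L(G)$ and $L(M_G^{nm+1})$ are Parikh-equivalent.
\end{theorem}

\section{The Proof}

Fix $G$, $n$ and $m$ as in the theorem. We write $w=_\Pi w'$ if two words have the same Parikh image, and $L\subseteq_\Pi L'$ if for every $w\in L$ there is $w'\in L'$ with $w=_\Pi w'$. We start with the routine inclusion, which is proved as in~\cite{EGKL11}.

\begin{proposition}
\label{prop:easy}
$L(M_G^k)\subseteq_\Pi L(G)$ for all $k\geq 1$.
\end{proposition}
\begin{proof}
We show by induction on the length of the run that if a run from $S$ to $x$ reads $w$, then $S\Rightarrow^*\alpha$ for some $\alpha$ with $\Pi_V(\alpha)=x$ and $\alpha_{/T}=_\Pi w$. For the empty run take $\alpha=S$. If the run is extended by a transition that comes from $A\to\gamma$, then $x=z+A$ for some $z\in\nats^V$, so $A$ occurs in $\alpha$. Rewriting one occurrence to $\gamma$ gives $\alpha'$ with $\Pi_V(\alpha')=z+\Pi_V(\gamma)$ and $\alpha'_{/T}=_\Pi w\,\gamma_{/T}$, as required. For an accepting run we have $x=0$, and so $\alpha\in L(G)$ and $\alpha=_\Pi w$.\qed
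\end{proof}

\paragraph{The Exchange Lemma}
For the other inclusion we use parse trees $t$ with any variable at the root and with yield $Y(t)\in T^*$. A {\em subtree} consists of a node labelled by a variable together with all its descendants. The {\em children} of $t$ are the subtrees whose roots lie immediately below the root of $t$, and the {\em size} of $t$ is its number of nodes. Let
\[
 \bel(t)=\{A\in V \mid \text{$A$ labels a node of $t$ other than the root}\}.
\]

An {\em exchange} swaps two disjoint subtrees of $t$ whose roots carry the same variable; see Figure~\ref{fig:exchange}. The result is again a parse tree. Write $t\sim t'$ if $t'$ arises from $t$ by zero or more exchanges. Exchanges only move nodes around, so $t$ and $t'$ have the same size and the same production at the root, and they satisfy $\bel(t)=\bel(t')$ and $Y(t)=_\Pi Y(t')$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[level distance=7mm, inner sep=2pt,
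  level 1/.style={sibling distance=20mm},
  level 2/.style={sibling distance=11mm},
  level 3/.style={sibling distance=7mm}]
\node at (0,0) {$S$}
  child {node[draw] {$S$}
    child {node {$S$} child {node {$a$}}}
    child {node {$S$} child {node {$b$}}}}
  child {node {$S$}
    child {node[draw] {$S$} child {node {$c$}}}
    child {node {$S$} child {node {$d$}}}};
\node at (3,-1) {$\sim$};
\node at (5.5,0) {$S$}
  child {node[draw] {$S$} child {node {$c$}}}
  child {node {$S$}
    child {node[draw] {$S$}
      child {node {$S$} child {node {$a$}}}
      child {node {$S$} child {node {$b$}}}}
    child {node {$S$} child {node {$d$}}}};
\end{tikzpicture}
\caption{Exchanging the subtrees at the boxed nodes, for the grammar $S\to SS\mid a\mid b\mid c\mid d$. Deriving the left tree takes three variables at some point. For the right tree $nm+1=2$ suffice.}
\label{fig:exchange}
\end{figure}

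\begin{lemma}{\bf [Exchange Lemma]}
\label{lem:exchange}
Let $t$ be a parse tree with at least one child. There is a tree $t'\sim t$ whose children can be numbered $t_0,\ldots,t_r$ so that the variable at the root of $t_0$ belongs to none of $\bel(t_1),\ldots,\bel(t_r)$.
\end{lemma}
\begin{proof}
Among all trees $t'\sim t$ and all children $t_0$ of $t'$, choose a pair for which the size of $t_0$ is maximal. This is possible because all sizes are bounded by that of $t$. Suppose that the root variable of $t_0$ also labels a non-root node of another child $t_i$. Exchange $t_0$ with the subtree at that node. The child that was $t_i$ now contains $t_0$ as a proper subtree, so it is larger than $t_0$. This contradicts our choice.\qed
\end{proof}

So the siblings of $t_0$ each have one variable fewer at their disposal. If the automaton handles them first, the room saved is enough to store the children that are still waiting.

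\begin{proposition}
\label{prop:hard}
Let $t$ be a parse tree with root $A$, and let $k\in\nats$ satisfy $|\bel(t)|\leq k$. Then $M_G^{km+1}$ has a run from $A$ to $0$ on some word $w=_\Pi Y(t)$.
\end{proposition}
\begin{proof}
We use induction on the size of $t$, for all $k$ at once. Let $A\to\gamma$ be the production at the root. If $t$ has no children, then $\gamma=Y(t)$ and the transition $A\by{\gamma}0$ is the required run.

Otherwise $k\geq 1$. Replacing $t$ by the tree from the Exchange Lemma, we may assume that $t$ has children $t_0,\ldots,t_r$ with roots $B_0,\ldots,B_r$, where $r\leq m$, and that $\bel(t_i)\subseteq\bel(t)\setminus\{B_0\}$ for $i\geq 1$. Since $B_0\in\bel(t)$, we have
\[
 |\bel(t_0)|\leq k \qquad\text{and}\qquad |\bel(t_i)|\leq k-1 \quad\text{for } 1\leq i\leq r.
\]
The induction hypothesis gives, for each $i$, a run $\rho_i$ from $B_i$ to $0$ on a word $w_i=_\Pi Y(t_i)$, where $\rho_0$ is a run of $M_G^{km+1}$ and $\rho_1,\ldots,\rho_r$ are runs of $M_G^{(k-1)m+1}$. For $i\geq 1$, shift $\rho_i$ by $B_0+\cdots+B_{i-1}$. This gives a run of $M_G^{km+1}$, because $(k-1)m+1+i\leq km+1$. Now concatenate:
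\[
 A \by{\gamma_{/T}} B_0+\cdots+B_r \by{w_r} B_0+\cdots+B_{r-1} \by{w_{r-1}} \cdots \by{w_1} B_0 \by{w_0} 0 .
\]
The first transition belongs to $M_G^{km+1}$ as well, since $r+1\leq m+1\leq km+1$. The word read is $\gamma_{/T}\,w_r\cdots w_0=_\Pi Y(t)$.\qed
\end{proof}

Every word of $L(G)$ is the yield of a parse tree $t$ with root $S$, and $|\bel(t)|\leq n$. So Proposition~\ref{prop:hard} with $k=n$ gives $L(G)\subseteq_\Pi L(M_G^{nm+1})$. Together with Proposition~\ref{prop:easy}, this proves Theorem~\ref{thm:main}.

\section{An Application: Smaller Automata for Chomsky Normal Form}
\label{sec:appl}

In this section $G$ is in Chomsky normal form: each production has the form $A\to BC$ or $A\to a$. Theorem~\ref{thm:main} then gives an automaton with at most $\binom{2n+1}{n}\in\mathcal{O}(4^n)$ states. The Exchange Lemma shows that most of them are superfluous, because the waiting variables can be kept pairwise distinct. We identify a set $U\subseteq V$ with its characteristic vector.

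\begin{lemma}
\label{lem:sets}
Let $t$ be a parse tree with root $A$, and let $U\subseteq V$ be disjoint from $\bel(t)$. Then $M_G^{n+1}$ has a run from $U+A$ to $U$ on some word $w=_\Pi Y(t)$, in which every transition that reads a letter ends in a subset of $U\cup\bel(t)$.
\end{lemma}
\begin{proof}
We use induction on the size of $t$. If the production at the root is $A\to a$, take the transition $U+A\by{a}U$. Otherwise, by the Exchange Lemma, we may assume that $t$ has children $t_0,t_1$ with roots $B_0,B_1$ and that $B_0\notin\bel(t_1)$. As $B_0\in\bel(t)$, we have $B_0\notin U$. So $U'=U+B_0$ is a set, and it is disjoint from $\bel(t_1)$. Applying the induction hypothesis to $t_1,U'$ and to $t_0,U$ gives the run
\[
 U+A \by{\varepsilon} U'+B_1 \by{w_1} U'=U+B_0 \by{w_0} U
\]
with $w_i=_\Pi Y(t_i)$. Its first transition exists because $|U'+B_1|\leq n+1$. Finally, both $U'\cup\bel(t_1)$ and $U\cup\bel(t_0)$ are contained in $U\cup\bel(t)$.\qed
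\end{proof}

\begin{theorem}
\label{thm:cnf}
For every grammar $G$ in Chomsky normal form with $n$ variables, $L(G)$ is Parikh-equivalent to the language of a nondeterministic automaton with at most $2^n$ states, each of whose transitions reads exactly one letter. If the axiom occurs in no right-hand side, then $2^{n-1}+1$ states suffice, and this bound is optimal for every $n\geq 1$.
\end{theorem}
\begin{proof}
Let $N$ have the subsets of $V$ as states, with $\{S\}$ initial and $\emptyset$ final. Give $N$ a transition $U\by{a}U'$ whenever $M_G^{n+1}$ has a run from $U$ to $U'$ that reads the one-letter word $a$. Then $L(N)\subseteq L(M_G^{n+1})\subseteq_\Pi L(G)$ by Proposition~\ref{prop:easy}.

Conversely, let $t$ be a parse tree with root $S$, and take the run of Lemma~\ref{lem:sets} for $U=\emptyset$. Its last transition reads a letter, since a transition that comes from a production $A\to BC$ cannot end in $0$. Cutting the run after each transition that reads a letter gives an accepting run of $N$ on a word $w=_\Pi Y(t)$. Hence $L(G)\subseteq_\Pi L(N)$.

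All states of this run of $N$ except the first are subsets of $\bel(t)$. If $S$ occurs in no right-hand side, we therefore need only $\{S\}$ and the $2^{n-1}$ subsets of $V\setminus\{S\}$. The matching lower bound is the example of~\cite{EGKL11}. The grammar with axiom $A_n$ and productions $A_1\to a$ and $A_i\to A_{i-1}A_{i-1}$ for $2\leq i\leq n$ generates only the word $a^{2^{n-1}}$. An accepting run on this word cannot repeat a state, since otherwise a shorter word would be accepted too. So it visits $2^{n-1}+1$ states.\qed
\end{proof}

\section{Conclusions and Related Work}
\label{sec:related}

Theorem~\ref{thm:main} follows from one maximal choice and one induction on parse trees, and the same choice determines the state cost for Chomsky normal form up to a factor of two. We close by saying which ingredients come from earlier work.

The closest work is~\cite{EGKL11}, whose bound on the dimension adapts an argument of Esparza, Kiefer and Luttenberger~\cite{EKL10}. From~\cite{EGKL11} we take the automaton, Proposition~\ref{prop:easy}, the idea of measuring a tree by its number of distinct variables, and the order in which the children are processed. That order, with the most demanding child last, is a close relative of Ershov's rule for evaluating expressions with few registers~\cite{Ershov58}. The difference lies in the rearrangement. In~\cite{EGKL11} one must find a variable that repeats on a path, find a sibling that can receive the resulting pump, and show that iterating this, interleaved with recursive calls, terminates. An exchange needs no repetition on a path, and maximality takes the place of the iteration. Leaving the root out of $\bel(t)$ lets the count of variables drive the induction directly, so that no dimension is needed. We have not found the Exchange Lemma in the literature.

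Praveen~\cite{Praveen11} isolates the pump-moving step of~\cite{EGKL11} as a lemma. He uses it to clear repetitions of a variable out of the subtree that is processed first, which is close in spirit to our argument, and obtains bounds in terms of a width parameter of the grammar. Luttenberger and Schlund~\cite{LS11} bound the dimension for nonexpansive grammars by an induction in which the side trees have fewer variables; there this property comes from the hypothesis on the grammar. Frisk et al.~\cite{Frisk26} move pumps to make derivation trees as left-deep as possible, with a lexicographic measure of progress, in order to study the convergence of Datalog over semirings.

Goldstine~\cite{Gol77}, Sin'ya~\cite{Sinya19} and Rubtsov~\cite{Rubtsov23} give short proofs of semilinearity by decomposing derivations into pumps. Kufleitner~\cite{Kufleitner22} gives one through Presburger arithmetic, assembling a parse tree from a multiset of productions in the manner of an Euler tour. None of these proofs bounds the number of variables that must be stored at the same time, which is the content of Theorem~\ref{thm:main}.

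For Chomsky normal form, the best earlier upper bounds known to us are $\mathcal{O}(4^n)$ states in general~\cite{EGKL11}, and $2^{2n-1}+1$ states over a one-letter alphabet, due to Pighizzini, Shallit and Wang~\cite{PSW02} (see also~\cite{LPS12}). Theorem~\ref{thm:cnf} improves both.

\end{document}
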